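\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,lmodern,microtype}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title[Gap statistics for polynomials along $\lfloor n\log n\rfloor$]{Gap statistics and higher correlations for polynomials along $\lfloor n\log n\rfloor$ modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The values of a generic real polynomial of degree at least two are conjectured to have exponentially distributed gaps modulo one. We prove this after an arbitrarily mild, explicit thinning of the argument: for almost every such polynomial $P$, the local statistics of $P(\lfloor n\log n\rfloor)$ mod $1$ are Poissonian, and $\log n$ may be replaced by a smooth factor tending to infinity as slowly as one likes. In degree one we obtain a complete classification. The sequence $\alpha\lfloor n\log n\rfloor$ has Poissonian correlations of all orders if and only if $q\log q\,\|q\alpha\|\to\infty$, which holds for $\alpha=\sqrt2$ and $\alpha=e$. The same criterion shows that almost every dilate of $\lfloor n(\log n)^2\rfloor$ has Poissonian correlations of all orders. It also gives Poissonian $k$-point correlation for algebraic irrational dilates of $\lfloor n^c\rfloor$ when $c>1$ is close to $1$.
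\end{abstract}
\maketitle

\section{Introduction}

By Weyl's theorem \cite{Weyl}, a polynomial with an irrational non-constant coefficient is uniformly distributed modulo one. On the scale of the mean gap much less is known. One expects the values of a generic polynomial of degree at least two to look like a Poisson process on that scale, and there are several ways to make this precise.

Let $(\vartheta_n)_{n\ge1}$ be a real sequence and let $k\ge2$. For a compactly supported function $F:\R^{k-1}\to\R$ put
\[
R_k(F,N)=\frac1N\sum_{\substack{n_1,\dots,n_k\le N\\ \text{distinct}}}\ \sum_{\mathbf p\in\Z^{k-1}}
F\bigl(N(\vartheta_{n_1}-\vartheta_{n_2}-p_1),\dots,N(\vartheta_{n_{k-1}}-\vartheta_{n_k}-p_{k-1})\bigr).
\]
The \emph{$k$-point correlation is Poissonian} if $R_k(F,N)\to\int F$ for all continuous $F$ of compact support, or equivalently for all indicator functions of boxes. The points $\vartheta_1,\dots,\vartheta_N$ cut $\R/\Z$ into $N$ arcs, possibly of length zero. The \emph{gaps are Poissonian} if, for every $s>0$, the proportion of arcs of length at most $s/N$ tends to $1-e^{-s}$. Finally, for a finite union $J$ of bounded intervals let
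\[
V(J,N)=\meas\bigl\{x\in[0,1):\ \vartheta_n-x\notin J/N+\Z\ \text{ for all }n\le N\bigr\}.
\]
The \emph{local statistics are Poissonian} if $V(J,N)\to e^{-|J|}$ for every such $J$. By \cite[Proposition 16.17]{Kal}, this says that the rescaled points, seen from a uniformly random $x$, converge in law to the Poisson process of intensity one.

Poissonian correlations of all orders imply Poissonian gaps \cite[Appendix A]{KR}, and so do Poissonian local statistics. Indeed, if $\ell_1,\dots,\ell_N$ are the lengths of the arcs, then $V([0,s],N)=N^{-1}\sum_i\max(N\ell_i-s,0)$. This is convex in $s$, so convergence to $e^{-s}$ forces convergence of the one-sided derivatives.

Aistleitner, Baker, Technau and Yesha \cite{ABTY} proved that $(\alpha^n)$ has Poissonian correlations of all orders for almost every $\alpha>1$. Their method covers many other families, provided that the growth is faster than every polynomial. Here we obtain the full Poisson law for sequences of polynomial growth given by a closed formula. We write $\|\cdot\|$ for the distance to the nearest integer.

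\begin{thm}\label{thm:intro}
Let $a_n=\lfloor n\log n\rfloor$.
\begin{enumerate}
\item For every $d\ge2$ and almost every real polynomial $P$ of degree $d$, the sequence $(P(a_n))_{n\ge1}$ has Poissonian local statistics, and hence Poissonian gaps.
\item The sequence $(\alpha a_n)_{n\ge1}$ has Poissonian correlations of all orders if and only if $q\log q\,\|q\alpha\|\to\infty$ as $q\to\infty$. The same condition is necessary and sufficient for Poissonian gaps.
\end{enumerate}
\end{thm}

The condition in (2) holds for every quadratic irrational. It also holds for $\alpha=e$, since $q\|qe\|\gg\log\log q/\log q$ by \cite{Davis}. The particular function $n\log n$ is not important, and we work with the following class. A family of functions on $(0,\infty)$ is said to converge \emph{smoothly} if all derivatives converge locally uniformly.

\begin{defn}
Let $c\ge1$. A function $f:[1,\infty)\to\R$ is \emph{admissible of exponent $c$} if it is smooth with $f''>0$ for large arguments, if $f'(x)\to\infty$, and if $f''(Xt)/f''(X)\to t^{c-2}$ smoothly as $X\to\infty$.
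\end{defn}

Examples of exponent $1$ are $x(\log x)^A$ with $A>0$, $\log\Gamma(x+1)$, and functions that eventually equal $x\log\log\cdots\log x$. For $c>1$ the function $x^c$ has exponent $c$. Theorem \ref{thm:intro} is a special case of the next two results.

\begin{thm}\label{thm:poly}
Let $f$ be admissible of exponent $1$, let $d\ge2$ and let $\alpha\in\R$. If $d=2$, assume that $\alpha$ is irrational and not a Liouville number. Then for almost every $(\beta_1,\dots,\beta_{d-1})\in\R^{d-1}$ the sequence
\[
\alpha\lfloor f(n)\rfloor^d+\beta_{d-1}\lfloor f(n)\rfloor^{d-1}+\dots+\beta_1\lfloor f(n)\rfloor
\]
has Poissonian local statistics.
\end{thm}

\begin{thm}\label{thm:linear}
Let $f$ be admissible of exponent $c$, let $\alpha\in\R$, and consider the condition
\begin{equation}\label{eq:dioph}
\lim_{q\to\infty}f(q)\,\|q\alpha\|=\infty.
\end{equation}
\begin{enumerate}
\item If $k\ge2$ and
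\[
c<c_k:=1+\frac1{k^2+3k-2},
\]
then $(\alpha\lfloor f(n)\rfloor)_{n\ge1}$ has Poissonian $k$-point correlation if and only if \eqref{eq:dioph} holds.
\item If $c=1$, then each of the following is equivalent to \eqref{eq:dioph}: Poissonian pair correlation, Poissonian correlations of all orders, Poissonian gaps.
\end{enumerate}
\end{thm}

Together with the theorems of Khintchine and Roth, this has the following consequences.

\begin{cor}\label{cor}
\leavevmode
\begin{enumerate}
\item If $f$ is admissible of exponent $1$, then $(\alpha\lfloor f(n)\rfloor)$ has Poissonian correlations of all orders for every badly approximable $\alpha$.
\item If $A>1$, then $(\alpha\lfloor n(\log n)^A\rfloor)$ has Poissonian correlations of all orders for almost every $\alpha$. If $0<A\le1$, then for almost every $\alpha$ neither its pair correlation nor its gaps are Poissonian.
\item If $1<c<c_k$, then $(\alpha\lfloor n^c\rfloor)$ has Poissonian $k$-point correlation for every real algebraic irrational $\alpha$.
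\end{enumerate}
\end{cor}

We now compare these statements with earlier work. Rudnick and Sarnak \cite{RS} proved that $(\alpha n^d)$, $d\ge2$, has Poissonian pair correlation for almost every $\alpha$. For $d=2$, Hille \cite{Hille} recently obtained this for every $\alpha$ of irrationality exponent less than three. The gaps are expected to be Poissonian as well. Rudnick, Sarnak and Zaharescu \cite{RSZ} showed this for $d=2$ and certain well approximable $\alpha$, along a sparse sequence of $N$. Poissonian $k$-point correlation is known for $(\alpha n^d)$ and almost every $\alpha$ when $d$ is large in terms of $k$ \cite{LRT}. It is also known for $(n^\theta)$ and almost every $\theta$ large in terms of $k$ \cite{TY}, and for $(\alpha n^\theta)$ when $\theta$ is small in terms of $k$ \cite{LT1}. For a fixed sequence each of these three results gives only finitely many correlations, so none determines the gap distribution.

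For almost all dilates of a given integer sequence, correlations of all orders were obtained by Rudnick and Zaharescu \cite{RZ} in the lacunary case. Corollary \ref{cor}(2) gives the same conclusion for a sequence of nearly linear growth.

Fully explicit sequences with Poissonian correlations of all orders are rare. Lutsko and Technau \cite{LT2} treated $\alpha(\log n)^A$ with $A>1$. The closest predecessor of Theorem \ref{thm:linear} is due to Hauke \cite{Hauke}. He took $(a_n)$ to be a sequence of rough numbers and proved that $(\alpha a_n)$ has Poissonian correlations of all orders for every badly approximable $\alpha$, while this fails for almost every $\alpha$. We share his starting point, which is to count shifted tuples in the sequence with the shifts lying in a Bohr set. Theorem \ref{thm:linear} determines the exact set of admissible dilations, allows that set to have full measure, and reaches sequences of growth $n^c$ with $c>1$. For algebraic $\alpha$ and \emph{random} integer sequences of polynomial growth, the pair correlation was treated by Borda \cite{Borda}.

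We do not prove the conjecture for $(\alpha n^d)$ itself. The proof of Theorem \ref{thm:poly} needs $f'\to\infty$ and generic lower coefficients. It gives convergence in law, and makes no claim about the higher correlations when $d\ge2$.

\section{Outline of the argument}

Write $a_n=\lfloor f(n)\rfloor$ and $\A=\{a_n:n\ge1\}$, and let $g$ be the inverse of $f$ near infinity. Throughout,
\[
M=f(N),\qquad L=M/N,\qquad \gamma=1/c.
\]
Thus $\A$ has density about $1/L$ in $[1,M]$. An arc of length $1/N$ typically contains about $L$ of the points $P(m)$ with $m\le M$. The corresponding integers $m$ form a set $S$, and we have to understand $S\cap\A$. A principle going back to R\'enyi \cite{Renyi} says that a strong \emph{independent} thinning of a point process is close to Poisson, whatever its higher correlations may be. We show that the fixed set $\A$ acts like such a thinning.

Whether $m$ lies in $\A$ is decided by $g(m)$ modulo one. In Section \ref{sec:rep} we prove that well separated translates of $g''$ cannot nearly cancel one another. It follows that the events $m+h_i\in\A$ are asymptotically independent as $m$ varies, for \emph{every} well separated tuple $(h_i)$. This is Proposition \ref{prop:count}. The uniformity in $(h_i)$ is essential, because we know almost nothing about the structure of $S$.

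For $d\ge2$, the substitution $P(X)\mapsto P(X-h)$ preserves the measure on the coefficients and translates $S$ by $h$. We may therefore average over $h$ at no cost, and Proposition \ref{prop:count} then gives a variance bound with a power saving (Section \ref{sec:var}). The only other input is that $\#S$ concentrates, which is a statement about pairs. High moments of Weyl sums never enter. Theorem \ref{thm:poly} is deduced in Section \ref{sec:poly}.

For $d=1$, the same substitution changes only the constant term, so no random parameter is needed. The differences of elements of $S$ come from a planar lattice, and \eqref{eq:dioph} makes this lattice equidistribute. This gives Theorem \ref{thm:linear} in Section \ref{sec:lin}.

\section{Preliminaries}

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, and $\tau$ is the divisor function. Asymptotic notation refers to $N\to\infty$, where $N$ may be real. Implied constants may depend on $f,\alpha,d,k,\eps,\eta$ and on the test function $F$ or the set $J$.

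\subsection{Admissible functions}

\begin{lem}\label{lem:rv}
Let $f$ be admissible of exponent $c$. Then $L\to\infty$,
\[
L=M^{1-\gamma+o(1)},\qquad |g''(M)|=M^{\gamma-2+o(1)},
\]
and the following limits hold smoothly:
\[
\frac{f(Nt)}{M}\to t^c,\qquad Lg'(Mt)\to\gamma t^{\gamma-1},\qquad G(t):=\frac{g''(Mt)}{g''(M)}\to t^{\gamma-2}.
\]
\end{lem}

\begin{proof}
The function $f''$ is regularly varying of index $c-2$ and has divergent integral. Karamata's theorem \cite[\S1.5.6]{BGT} gives $xf''(x)/f'(x)\to c-1$ and then $xf'(x)/f(x)\to c$. Integrating the hypothesis twice, we find that $f'(Nt)/f'(N)\to t^{c-1}$ and $f(Nt)/M\to t^c$ smoothly. Hence the inverse functions $g(Mt)/N$ tend smoothly to $t^\gamma$, and differentiating gives the second limit. The third follows from $g''=-(f''\circ g)/(f'\circ g)^3$.

The two size estimates hold because a regularly varying function of index $\rho$ is $x^{\rho+o(1)}$. Finally, $L\to\infty$ because $f'\to\infty$.
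\end{proof}

In particular, for $x,y\in[\eps M,3M]$ we have
\begin{equation}\label{eq:gprime}
g'(x)\asymp\frac1L,\qquad g'(y)=g'(x)\Bigl(1+O\Bigl(\frac{|x-y|}{M}\Bigr)\Bigr).
\end{equation}
The sequence $(a_n)$ is eventually strictly increasing. A large integer $m$ lies in $\A$ exactly when $[g(m),g(m+1))$ contains an integer, that is,
\begin{equation}\label{eq:member}
m\in\A\iff\{-g(m)\}<g(m+1)-g(m).
\end{equation}

\subsection{Exponential sums}
We use three classical estimates. The first is van der Corput's test \cite[Theorem 2.2]{GK}: if $|\phi''|\asymp\Lambda$ on an interval $I$, then
\begin{equation}\label{eq:vdc}
\sum_{m\in I}e(\phi(m))\ll|I|\Lambda^{1/2}+\Lambda^{-1/2}+1.
\end{equation}
The second is the sublevel bound \cite[Proposition 2.1]{CCW}: if $r\ge1$ and $|u^{(r)}|\ge B$ on an interval, then
\begin{equation}\label{eq:sub}
\meas\{t:|u(t)|\le\lambda B\}\ll_r\lambda^{1/r}.
\end{equation}
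The third is the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}: for $\mathbf x_1,\dots,\mathbf x_Y\in\R^k$, a box $\Pi\subseteq[0,1)^k$ and $K\ge2$,
\begin{equation}\label{eq:etk}
\#\{m:\{\mathbf x_m\}\in\Pi\}-Y\operatorname{vol}\Pi\ll\frac YK+(\log K)^k\max_{\substack{\bj\in\Z^k\\0<|\bj|\le K}}\Bigl|\sum_me(\bj\cdot\mathbf x_m)\Bigr|.
\end{equation}
Here and below, $|\bj|$ is the maximum norm.

\section{Repulsion of translates}\label{sec:rep}

The next lemma plays the part of the repulsion principles in \cite{TY,ABTY}, with the summation variable in place of the random parameter. When $c=1$ the convergence of $G$ can be arbitrarily slow, so a bound for a Vandermonde determinant of the limit function would not survive the error terms. We avoid this by using divided differences.

\begin{lem}\label{lem:rep}
Fix $k\ge1$ and $\eps>0$, and let $N$ be large. Let $\tau_1,\dots,\tau_k$ be real numbers at mutual distance at least $\delta\in(0,1]$, and let $\mathcal I$ be an interval with $\mathcal I+\tau_i\subseteq[\eps,2]$ for all $i$. For $\bj\ne0$ put $u(t)=\sum_ij_iG(t+\tau_i)$. Then there is a number $B$ with $\delta^{k-1}|\bj|\ll B\ll|\bj|$ such that, for all $t\in\mathcal I$,
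\[
\max_{0\le r<k}|u^{(r)}(t)|\gg B,\qquad\max_{0\le r\le k}|u^{(r)}(t)|\ll B.
\]
\end{lem}

\begin{proof}
Let $\pi_s(X)=\prod_{l<s}(X-\tau_l)$ for $1\le s\le k$, and denote divided differences by square brackets. Newton's interpolation formula gives
\begin{equation}\label{eq:newton}
u^{(r)}(t)=\sum_{s=1}^kb_s\,G^{(r)}[t+\tau_1,\dots,t+\tau_s],\qquad b_s=\sum_{i=1}^kj_i\pi_s(\tau_i).
\end{equation}
Put $B=\max_s|b_s|$. Since $|\tau_i-\tau_l|\le2$, we have $B\ll|\bj|$. For the same reason $\prod_{l\ne i}(X-\tau_l)$ is a linear combination of the $\pi_s$ with bounded coefficients. Hence $|j_i|\prod_{l\ne i}|\tau_i-\tau_l|\ll B$, and so $B\gg\delta^{k-1}|\bj|$.

Consider the matrix
\[
\bigl(G^{(r)}[t_1,\dots,t_s]\bigr)_{0\le r<k,\ 1\le s\le k},\qquad(t_1,\dots,t_k)\in[\eps,2]^k,
\]
where the nodes may coincide. By the Hermite--Genocchi formula, its entries are integrals of derivatives of $G$ over fixed simplices. So it is continuous in the nodes, and by Lemma \ref{lem:rv} it converges uniformly to the corresponding matrix for $t^{\gamma-2}$.

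The limit matrix is invertible for all nodes. Otherwise a non-trivial linear combination of $t^{\gamma-2},\dots,t^{\gamma-1-k}$ would have $k$ positive zeros counted with multiplicity. This is impossible, as such a combination is $t^{\gamma-1-k}$ times a polynomial of degree less than $k$. By compactness, the inverses are uniformly bounded for large $N$, and \eqref{eq:newton} gives the lower bound. The upper bound follows from \eqref{eq:newton} because the divided differences are bounded.
\end{proof}

\begin{cor}\label{cor:sum}
Let $h_1,\dots,h_k$ be integers at mutual distance at least $\delta M$, and let $I$ be an interval with $I+h_i\subseteq[\eps M,2M]$ for all $i$. For $\bj\in\Z^k\setminus\{0\}$,
\[
\sum_{m\in I}e\Bigl(\sum_ij_ig(m+h_i)\Bigr)\ll M^{o(1)}\Bigl((M^\gamma|\bj|)^{1/2}+M\,(M^\gamma\delta^{k-1})^{-1/(k+1)}\Bigr).
\]
\end{cor}

\begin{proof}
Call the phase $\phi$ and apply Lemma \ref{lem:rep} with $\tau_i=h_i/M$, so that $\phi''(Mt)=g''(M)u(t)$. Put $T=M^2|g''(M)|B$. By Lemma \ref{lem:rv} it suffices to prove the bound $O(T^{1/2}+MT^{-1/(k+1)})$, and we may assume that $T\ge1$.

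Split $I/M$ into $O(1)$ intervals, on each of which $|u^{(r)}|\gg B$ for a single $r<k$. If $r=0$, then $|\phi''|\asymp T/M^2$ and \eqref{eq:vdc} gives the bound.

If $r\ge1$, split further into $O(1)$ intervals on which $u$ is monotone and of constant sign, and put $\lambda_0=T^{-(k-1)/(k+1)}$. By \eqref{eq:sub}, the part where $|u|\le\lambda_0B$ contributes $O(MT^{-1/(k+1)}+1)$. For dyadic $\lambda$ with $\lambda_0\le\lambda\ll1$, the part where $\lambda B<|u|\le2\lambda B$ contributes
\[
\ll(\lambda T)^{1/2}+M(\lambda T)^{-1/2}+1
\]
by \eqref{eq:vdc}. Since $(\lambda_0T)^{1/2}=T^{1/(k+1)}$, summing over $\lambda$ completes the proof.
\end{proof}

\begin{prop}\label{prop:count}
Let $k\ge1$ and $c<c_k$. The following holds for all $\eta>0$ sufficiently small in terms of $k$ and $c$. If $h_1,\dots,h_k$ are integers at mutual distance at least $M^{\gamma^2-\eta}$, and $I$ is an interval with $I+h_i\subseteq[\eps M,2M]$ for all $i$, then
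\[
\#\{m\in I:m+h_1,\dots,m+h_k\in\A\}=\int_I\prod_{i=1}^kg'(x+h_i)\dd x+O\bigl(M^{1-\eta}L^{-k}\bigr).
\]
\end{prop}

\begin{proof}
Cut $I$ into $O(M^\eta)$ intervals of length at most $M^{1-\eta}$. For $m$ and $x$ in the same piece, \eqref{eq:gprime} gives
\[
g(m+h_i+1)-g(m+h_i)=g'(x+h_i)\bigl(1+O(M^{-\eta})\bigr).
\]
By \eqref{eq:member}, the count on this piece therefore lies between the numbers of visits of $(\{-g(m+h_i)\})_{i\le k}$ to two fixed boxes, both of volume $(1+O(M^{-\eta}))\prod_ig'(x+h_i)$.

Apply \eqref{eq:etk} with $K=L^kM^\eta$, apply Corollary \ref{cor:sum} with $\delta=M^{\gamma^2-1-\eta}$, and sum over the pieces. This gives the stated main term, with an error
\[
\ll M^{1-\eta}L^{-k}+M^{O(\eta)+o(1)}\bigl(M^{e_1}+M^{e_2}\bigr).
\]
Here, writing $\sigma=1-\gamma$ and using $1-\gamma^2\le2\sigma$, we may take
\[
e_1=\frac{1+(k-1)\sigma}2,\qquad e_2=1-\frac{1-(2k-1)\sigma}{k+1}.
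\]
Now $ML^{-k}=M^{1-k\sigma+o(1)}$. The inequality $e_2<1-k\sigma$ is equivalent to $(k^2+3k-1)\sigma<1$, that is, to $c<c_k$. The inequality $e_1<1-k\sigma$ is equivalent to the weaker condition $(3k-1)\sigma<1$. So the error is acceptable for small $\eta$.
\end{proof}

\section{Variance estimates}\label{sec:var}

In this section and the next, $f$, $d$ and $\alpha$ are as in Theorem \ref{thm:poly}. In particular $\gamma=1$ and $L=M^{o(1)}$. Let $\Omega$ be the set of polynomials
\[
Q(X)=\alpha X^d+\beta_{d-1}X^{d-1}+\dots+\beta_0,\qquad(\beta_0,\dots,\beta_{d-1})\in(\R/\Z)^d,
\]
regarded as maps $\Z\to\R/\Z$. We write $\mathbb E$ for integration against Haar measure on $\Omega$, and we use two properties of this measure.
\begin{itemize}
\item For $h\in\Z$, it is preserved by $Q\mapsto Q_h:=Q(\cdot-h)$, since this map is affine and unipotent in the coefficients.
\item For $m\ne m'$, the values $Q(m)$ and $Q(m')$ are independent and uniform, as one sees by integrating over $\beta_0$ and $\beta_1$.
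\end{itemize}

Fix $\eps\in(0,1)$ and a finite union $J$ of bounded intervals with $|J|>0$. Let $W$ be the image of $J/N$ in $\R/\Z$, and put
\[
I=(\eps M,M]\cap\Z,\qquad S(Q)=\{m\in I:Q(m)\in W\}.
\]
We first show that $\#S$ concentrates. The computation is of the kind used in \cite{RS}.

\begin{lem}\label{lem:nv}
There is $\kappa>0$ such that
\[
\int_0^1\Bigl(\#S(Q-x)-\frac{|J|\,\#I}N\Bigr)^2\dd x\le|J|L+\Sigma(Q),\qquad\text{where }\ \mathbb E|\Sigma|^2\ll M^{-\kappa}.
\]
\end{lem}

\begin{proof}
Put $w_j=|\widehat{1_W}(j)|^2\ll\min(N^{-2},j^{-2})$. By Parseval's identity, the integral equals $\sum_{j\ne0}w_j|\sum_{m\in I}e(jQ(m))|^2$. The diagonal terms contribute at most $M|J|/N=|J|L$. The rest is
\[
\Sigma=\sum_{j\ne0}\ \sum_{0<|h|\le M}w_jU_{j,h},\qquad U_{j,h}=\sum_{m,\,m+h\in I}e\bigl(jQ(m+h)-jQ(m)\bigr).
\]
The sum $U_{j,h}$ depends on $\beta_1$ only through the factor $e(jh\beta_1)$. Orthogonality and the Cauchy--Schwarz inequality therefore give
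\[
\mathbb E|\Sigma|^2\ll\sum_{r\ge1}\omega_r\max_{|jh|=r}\mathbb E|U_{j,h}|^2,\qquad\omega_r=\tau(r)^2\min(N^{-4},M^4r^{-4}).
\]
The divisor bound shows that $\sum_r\omega_r\le M^{-2+o(1)}$. If $d\ge3$, integrating over $\beta_2$ gives $\mathbb E|U_{j,h}|^2\le M$, and we are done.

If $d=2$, then $|U_{j,h}|\le\min(M,\|2\alpha r\|^{-1})$. The $r$ with $\|2\alpha r\|>M^{-1/2}$ again contribute at most $M^{-1+o(1)}$. By hypothesis $\|2\alpha r\|\gg r^{-\nu}$ for some $\nu$. So the remaining $r$ are at distance $\gg M^{1/(2\nu)}$ from each other and from $0$. Their total weight is at most $M^{-2-1/(2\nu)+o(1)}$, and they contribute at most $M^{-1/(2\nu)+o(1)}$.
\end{proof}

Call $Q$ \emph{regular} if $\#S(Q)\le2|J|L$. For regular $Q$ and $k\ge1$ put
\[
D_k(Q)=\sum_{\substack{E\subseteq S(Q)\\ \#E=k}}\bigl(1_{E\subseteq\A}-p(E)\bigr),\qquad p(E)=\prod_{m\in E}g'(m),
\]
and put $D_k(Q)=0$ otherwise. Thus $D_k$ compares $S(Q)\cap\A$ with an independent thinning of $S(Q)$. Trivially $D_k\ll L^k$.

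\begin{prop}\label{prop:var}
For every $k\ge1$ there is $\kappa>0$ such that
\[
\mathbb E\Bigl(\int_0^1D_k(Q-x)\dd x\Bigr)^2\ll M^{-\kappa}.
\]
\end{prop}

\begin{proof}
Choose $\eta$ so that Proposition \ref{prop:count} holds for the orders $k$ and $2k$, and let $H=\lfloor M^{1-\eta/2}\rfloor$. The measure on $\Omega$ is invariant under adding constants and under $Q\mapsto Q_h$. So the left-hand side equals
\begin{equation}\label{eq:shift}
\int_0^1\mathbb E\,\frac1H\sum_{h=1}^HD_k(Q_h)D_k(Q_h-z)\dd z.
\end{equation}
Say that an integer $m$ is a \emph{hit} if $Q(m)\in W\cup(W+z)$. Call $(Q,z)$ \emph{exceptional} if at least one of the following occurs:
\begin{itemize}
\item $W$ meets $W+z$;
\item there is a hit within distance $H$ of $\eps M$ or of $M$;
\item there are two hits in $I$ at distance at most $H$.
\end{itemize}
By pairwise independence, the exceptional pairs have measure
\[
\ll\frac1N+\frac HN+\frac{MH}{N^2}=M^{-\eta/2+o(1)}.
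\]
Since $L^{2k}=M^{o(1)}$, they contribute at most $M^{-\eta/2+o(1)}$ to \eqref{eq:shift}.

Suppose that $(Q,z)$ is not exceptional, and write $S=S(Q)$ and $S'=S(Q-z)$. These sets are disjoint, and the elements of $S\cup S'$ are more than $H$ apart. Moreover,
\[
S(Q_h)=S+h,\qquad S(Q_h-z)=S'+h\qquad(1\le h\le H).
\]
In particular, regularity does not depend on $h$, and we may assume that $\#S,\#S'\le2|J|L$.

Let $E\subseteq S$ and $E'\subseteq S'$ have $k$ elements each, and let $E^*$ be any of $E$, $E'$ and $E\cup E'$. Apply Proposition \ref{prop:count} on the interval $(0,H]$, with the elements of $E^*$ as shifts. Together with \eqref{eq:gprime}, this gives
\[
\frac1H\sum_{h=1}^H1_{E^*+h\subseteq\A}=p(E^*)\bigl(1+O(M^{-\eta/2})\bigr),\qquad p(E^*+h)=p(E^*)\bigl(1+O(M^{-\eta/2})\bigr).
\]
As $p(E\cup E')=p(E)p(E')$, the main terms cancel in the following average, and
\[
\frac1H\sum_{h=1}^H\bigl(1_{E+h\subseteq\A}-p(E+h)\bigr)\bigl(1_{E'+h\subseteq\A}-p(E'+h)\bigr)\ll M^{-\eta/2}L^{-2k}.
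\]
There are $O(L^{2k})$ choices of $(E,E')$. So the pairs that are not exceptional contribute $O(M^{-\eta/2})$ to \eqref{eq:shift}.
\end{proof}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

Fix $\eps$, $J$ and $\theta>1$, and let $N$ run through the numbers $\lfloor\theta^l\rfloor$, $l\ge1$. Along this sequence the bounds of Lemma \ref{lem:nv} and Proposition \ref{prop:var} are summable. Hence almost every $Q\in\Omega$ satisfies
\begin{equation}\label{eq:ae}
\Sigma(Q)\to0,\qquad\int_0^1D_k(Q-x)\dd x\to0\quad\text{for all }k\ge1.
\end{equation}
Fix such a $Q$. Write $S_x=S(Q-x)$, and let $\mathcal R$ be the set of $x\in[0,1)$ for which $Q-x$ is regular.

Since $L\to\infty$, Lemma \ref{lem:nv} shows that $\#S_x/L\to(1-\eps)|J|$ in measure. In particular $\meas\mathcal R\to1$. By Lemma \ref{lem:rv}, $Lg'(m)\to1$ uniformly on $I$. Therefore
\begin{equation}\label{eq:model}
\int_{\mathcal R}\prod_{m\in S_x}\bigl(1-g'(m)\bigr)\dd x\to e^{-(1-\eps)|J|}.
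\end{equation}

We now use the Bonferroni inequalities. For finitely many numbers $y_m\in[0,1]$ with elementary symmetric polynomials $s_k$, they state that
\[
\Bigl|\prod_m(1-y_m)-\sum_{k<K}(-1)^ks_k\Bigr|\le s_K.
\]
Apply this over $m\in S_x$, once with $y_m=1_\A(m)$ and once with $y_m=g'(m)$. For $x\in\mathcal R$ the two values of $s_k$ differ by $D_k(Q-x)$. In the second case $s_K\le(3|J|)^K/K!$. Integrating over $\mathcal R$ gives
\[
\Bigl|\int_{\mathcal R}\Bigl(1_{S_x\cap\A=\emptyset}-\prod_{m\in S_x}(1-g'(m))\Bigr)\dd x\Bigr|
\le\sum_{k=1}^K\Bigl|\int_0^1D_k(Q-x)\dd x\Bigr|+\frac{2(3|J|)^K}{K!}.
\]
Let $N\to\infty$ and then $K\to\infty$. By \eqref{eq:ae} and \eqref{eq:model},
\[
\meas\{x:S_x\cap\A=\emptyset\}\to e^{-(1-\eps)|J|}.
\]

The set $I\cap\A$ consists of the $a_n$ with $n\le N$, apart from $(\eps+o(1))N$ initial terms. Each of these affects a set of $x$ of measure $|J|/N$. Thus, for $\vartheta_n=Q(a_n)$ and along our sequence of $N$,
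\[
\limsup\bigl|V(J,N)-e^{-|J|}\bigr|\le2\eps|J|.
\]
If $N\le N'\le\theta N+\theta$, the union bound gives
\[
|V(J,N')-V(J,N)|\le N\meas\bigl((J/N)\mathbin{\triangle}(J/N')\bigr)+\frac{(N'-N)|J|}{N'}\ll_J\theta-1+o(1).
\]
Letting $\eps\to0$ and $\theta\to1$ through rational values, we conclude that $V(J,N)\to e^{-|J|}$ along all integers $N$, for almost every $Q$.

This holds simultaneously for all $J$ with rational endpoints. It then holds for all $J$, because $|V(J,N)-V(J',N)|\le|J\mathbin{\triangle}J'|$. Finally, $V$ does not depend on $\beta_0$, and the theorem follows.\qed

\section{Proof of Theorem \ref{thm:linear}}\label{sec:lin}

In this section $\vartheta_n=\alpha a_n$, $k\ge2$ and $c<c_k$. Since $c_k$ decreases with $k$, Proposition \ref{prop:count} is available for all orders up to $k$.

\subsection{The lattice of differences}
The lattice
\[
\Gamma_N=\bigl\{\bigl(h/M,\ N(h\alpha-p)\bigr):h,p\in\Z\bigr\}\subseteq\R^2
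\]
has covolume $1/L$.

\begin{lem}\label{lem:lattice}
Assume \eqref{eq:dioph}. Then $L^{-1}$ times the counting measure on $\Gamma_N$ converges vaguely to Lebesgue measure. Moreover, every integer $h\ne0$ with $\|h\alpha\|\ll1/N$ satisfies $|h|\ge M^{\gamma^2-o(1)}$.
\end{lem}

\begin{proof}
Note that $\alpha$ is irrational. Let $\lambda_1\le\lambda_2$ be the successive minima of $\Gamma_N$. Suppose that $\lambda_1\le C/L$ for arbitrarily large $N$. Then there are integers $1\le q\le CN$ with $\|q\alpha\|\le C/M$. These $q$ tend to infinity, and $f(q)\le f(CN)\ll_CM$. This contradicts \eqref{eq:dioph}.

Hence $L\lambda_1\to\infty$. By Minkowski's second theorem $\lambda_1\lambda_2\ll1/L$, so $\lambda_2\to0$. Thus $\Gamma_N$ has a fundamental domain whose diameter tends to zero, which proves the first claim.

For the second, $|h|\to\infty$ and \eqref{eq:dioph} gives $f(|h|)\ge N$ for large $N$. So $|h|\ge N^{\gamma-o(1)}=M^{\gamma^2-o(1)}$.
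\end{proof}

\subsection{Sufficiency}
Assume \eqref{eq:dioph}, and let $F$ be continuous with compact support. Let $R_k^\eps(F,N)$ be defined like $R_k(F,N)$, but with the sum restricted to those indices for which $a_n\in(\eps M,M]$. We claim that
\begin{equation}\label{eq:trunc}
R_k^\eps(F,N)\to(1-\eps^\gamma)^k\int F.
\end{equation}

A term of this sum determines the integer $m=a_{n_k}$ and the vectors
\[
(\xi_i,y_i)=\Bigl(\frac{a_{n_i}-a_{n_{i+1}}}M,\ N(\vartheta_{n_i}-\vartheta_{n_{i+1}}-p_i)\Bigr)\in\Gamma_N\qquad(1\le i<k),
\]
and it is determined by them. We have $a_{n_i}=m+h_i$, where $h_i=M(\xi_i+\dots+\xi_{k-1})$ and $h_k=0$. Only vectors in a fixed bounded set contribute. By Lemma \ref{lem:lattice} there are $O(L^{k-1})$ such tuples of vectors.

If $h_i=h_l$ for some $i<l$, then the vectors with indices $i,\dots,l-1$ add up to a bounded element of $\{0\}\times N\Z$, and hence to zero. This happens for $O(L^{k-2})$ tuples. For all other tuples we have $h_i\ne h_l$ and $\|(h_i-h_l)\alpha\|\ll1/N$. So Lemma \ref{lem:lattice} provides the separation required in Proposition \ref{prop:count}. By that proposition and Lemma \ref{lem:rv}, the number of possible $m$ is
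\[
\frac M{L^k}\bigl(\Psi(\boldsymbol\xi)+o(1)\bigr),\qquad\Psi(\boldsymbol\xi)=\int_\R\prod_{i=1}^k\rho(t+\xi_i+\dots+\xi_{k-1})\dd t,
\]
uniformly in the tuple, where $\rho(t)=\gamma t^{\gamma-1}1_{(\eps,1]}(t)$. Consequently
\[
R_k^\eps(F,N)=\frac1{L^{k-1}}\sum_{(\xi_i,y_i)_{i<k}\in\Gamma_N^{k-1}}\Psi(\boldsymbol\xi)F(\mathbf y)+o(1).
\]
The function $\Psi$ is continuous and compactly supported, with integral $(\int\rho)^k=(1-\eps^\gamma)^k$. So \eqref{eq:trunc} follows from Lemma \ref{lem:lattice}.

It remains to remove the truncation. Fix $s$ large in terms of $k$ and the support of $F$. For a set $\mathcal N$ of indices put
\[
Y_N(x;\mathcal N)=\sum_{n\in\mathcal N}\sum_{p\in\Z}1_{[-s,s)}\bigl(N(\vartheta_n-x-p)\bigr).
\]
Expand the $k$-th power, and apply \eqref{eq:trunc} to the orders $2,\dots,k$ with $\eps=2^{-c-1}$. This gives
\[
\int_0^1Y_X\bigl(x;(X/2,X]\bigr)^k\dd x\ll1
\]
for all large real $X$, and the bound is trivial for bounded $X\ge1$.

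Take $X=2^{-i}N$. An interval of length $2s/X$ is the disjoint union of $2^i$ intervals of length $2s/N$. Since $t\mapsto t^k$ is superadditive, it follows that
\[
\bigl\|Y_N(\cdot\,;(X/2,X])\bigr\|_{L^k}\ll2^{-i/k}.
\]
The indices omitted from $R_k^\eps$ satisfy $n\le2\eps^\gamma N$. Every term of $R_k$ is counted by $Y_N^k$ on a set of $x$ of measure at least $1/N$. The inequalities of H\"older and Minkowski now give
\[
|R_k(F,N)-R_k^\eps(F,N)|\ll\int_0^1Y_N\bigl(x;[1,2\eps^\gamma N]\bigr)\,Y_N\bigl(x;[1,N]\bigr)^{k-1}\dd x\ll\eps^{\gamma/k},
\]
with constants independent of $\eps$. Letting $\eps\to0$ in \eqref{eq:trunc} shows that the $k$-point correlation is Poissonian. If $c=1$, this holds for every $k$, and so the gaps are Poissonian too.

\subsection{Necessity}
Suppose that $f(q)\|q\alpha\|\le C$ for infinitely many $q$, where $C>0$. Fix a small $\lambda>0$, and for each such $q$ let
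\[
N=\lfloor\lambda q\rfloor,\qquad T=\lfloor M/(4q)\rfloor.
\]
Then $M\sim\lambda^cf(q)$ and $T\sim\lambda L/4\to\infty$. For large $q$,
\begin{equation}\label{eq:close}
\|tq\alpha\|\le\frac{CM}{4qf(q)}\le\frac{C\lambda^2}N\qquad(0\le t\le T).
\end{equation}
For $m\in\A\cap(M/2,3M/4]$, let $r(m)$ be the number of $t\in\{1,\dots,T\}$ with $m+tq\in\A$. Distinct multiples of $q$ are at distance at least $N=M^{\gamma+o(1)}$, so Proposition \ref{prop:count} applies to them. It gives
\begin{equation}\label{eq:cluster}
\sum_mr(m)\bigl(r(m)-1\bigr)\cdots\bigl(r(m)-k+2\bigr)\asymp T^{k-1}\frac M{L^k}\asymp\lambda^{k-1}N
\end{equation}
for large $q$, with constants independent of $\lambda$.

Let $\Pi=[-C\lambda^2,C\lambda^2]^{k-1}$. By \eqref{eq:close} and \eqref{eq:cluster}, $R_k(1_\Pi,N)\gg\lambda^{k-1}$. On the other hand $\operatorname{vol}\Pi=(2C\lambda^2)^{k-1}$. For small $\lambda$ this shows that the $k$-point correlation is not Poissonian.

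Finally, let $c=1$. Applying \eqref{eq:cluster} with $k=2$ and $k=3$ gives $\sum r(m)\gg\lambda N$ and $\sum r(m)^2\ll\lambda N$. By the Cauchy--Schwarz inequality, $r(m)\ge1$ for $\gg\lambda N$ values of $m$. By \eqref{eq:close}, each of the corresponding points $\alpha m$ is an endpoint of a gap of length at most $C\lambda^2/N$. So such gaps make up a proportion $\gg\lambda$ of all gaps. Poissonian gaps would allow a proportion of at most $C\lambda^2+o(1)$, which is smaller when $\lambda$ is small. This completes the proof.\qed

\end{document}
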